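\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{koro}{Corollary}
\newenvironment{proof}{\noindent{\em Proof:} }{\hfill q.e.d.\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Eigenvalues for rational expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a rational map of degree $D$ restricts to an expanding $d$-fold covering of the unit circle. We prove that the Perron-Frobenius operator of this covering has infinitely many non-zero eigenvalues with real-analytic eigenfunctions whenever $D>d^2$. No parameter is excluded, and the statement fails for $D=d^2$.
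\end{abstract}

\section{Introduction}

A real-analytic expanding map $T$ of the unit circle $S^1\subset\C$ acts on densities through its Perron-Frobenius operator
\[
 Pf(x)=\sum_{Ty=x}\frac{f(y)}{|T'(y)|}.
\]
On the Hardy space of a thin annulus this operator is of trace class. Its non-zero eigenvalues $1=\lambda_1>|\lambda_2|\ge\dots$ are the {\em Ruelle resonances} of $T$. They do not depend on the annulus, they govern the decay of correlations, and they satisfy
\begin{equation}\label{eq:trace}
 \sum_j\lambda_j^n=\tr P^n=\pm\sum_{x\in S^1,\ T^nx=x}\frac1{(T^n)'(x)-1},
\end{equation}
where the sign is that of the degree of $T^n$, see \cite{Ru76,BN}. The essential spectral radius on $C^k(S^1)$ tends to zero as $k\to\infty$ \cite{Ru89}, so every resonance lies outside it for large $k$. The basic problem is to decide whether a {\em given} map has resonances other than $1$.

The maps $z\mapsto z^d$ have none. Answering a question of Liverani, Keller and Rugh \cite{KR} constructed an analytic map of degree two with a second resonance outside the essential radius on $C^1$. Slipantschuk, Bandtlow and Just \cite{SBJ,BJS} then computed the spectrum of expanding Blaschke products. It consists of the powers of the multiplier of the attracting fixed point and of its complex conjugate. Starting from these examples, Bandtlow and Naud \cite{BN} showed by potential theory that a dense set of analytic maps has infinitely many resonances. There are related results for Anosov diffeomorphisms \cite{Ad,Je24}, and \cite{Je26} contains a recent account. Such arguments allow an exceptional set of parameters and say nothing about a map fixed in advance. The obstacle is that $P$ is far from normal, so that lower bounds on its singular values do not produce eigenvalues.

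We show that for rational maps, outside a bounded range of degrees, there are no exceptions. Let $R$ be a rational map of degree $D$ with $R(S^1)=S^1$, and suppose that $T=R|_{S^1}$ is an expanding $d$-fold covering. Here expanding means that some iterate has derivative of modulus greater than one. Such an $R$ is a quotient of coprime Blaschke products of degrees $p$ and $q$, with $D=p+q$ and $d=|p-q|\ge2$.

\begin{theo}\label{theo:main}
If $D>d^2$, then $T$ has infinitely many Ruelle resonances. In particular, the number of eigenvalues of $P$ outside its essential spectral radius on $C^k(S^1)$ tends to infinity with $k$.
\end{theo}

For instance, the theorem applies to each of the perturbed doubling maps
\[
 R(z)=z^2\,\frac{1-az^{-m}}{1-az^m},\qquad m\ge4,\quad a\in\R,\quad 0<|a|<\frac1{2m+1},
\]
for which $d=2$ and $D=2m-2$. The inequality cannot be weakened to $D\ge d^2$, as a Latt\`es map shows (section~\ref{sec:lattes}). We can go further if $R$ is hyperbolic, that is, expanding on its whole Julia set $J$.

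\begin{theo}\label{theo:hyp}
The same conclusion holds if $R$ is hyperbolic and $D>d^{\,\dim_HJ}$. This includes all hyperbolic $R$ with $D=d^2$.
\end{theo}

Both $z^d$ and the Latt\`es map satisfy $D=d^{\,\dim_HJ}$. For $d=2$, the case considered in \cite{KR}, the degree $D$ is even and $D=2$ is covered by \cite{BJS,BN}. So only the non-hyperbolic maps with $D=4$ remain undecided there. In general we do not settle the range $d<D\le d^2$ beyond Theorem~\ref{theo:hyp}, and we give no lower bound for $|\lambda_j|$.

The proof is arithmetic. One may assume that $R$ has algebraic coefficients. If there were finitely many resonances, all the traces (\ref{eq:trace}) would lie in one number field. They would then be unchanged when the periodic points on the circle are replaced by their Galois conjugates over that field. But if these $d^n$ conjugates were placed at random among all $D^n$ periodic points of $R$, an area estimate would bound the sum by about $(d/\sqrt D)^n$, whereas $\tr P^n\to1$. Little is known about the Galois groups, and we use an energy inequality in place of randomness. It shows that a Galois invariant set has (1) few points on the circle and (2) few points of small multiplier. Together with a count of periodic points, these two estimates reach the same threshold $D>d^2$.

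The idea of playing the field of definition of multipliers against the equidistribution of Galois orbits is taken from Huguin \cite{Hu}, see also \cite{JXZ}. Those papers concern individual multipliers. Here only one sum of exponentially many terms is known for each period.

\section{Baker's inequality}\label{sec:baker}

Passing to an iterate changes neither the hypotheses nor the conclusions, so we assume $|T'|>1$. Distances, discs $B(x,r)$, norms $\|R'\|$ of derivatives and the Laplacian refer to the unit sphere, and $[x,y]=\sin\frac12\dist(x,y)$ is the chordal distance. Put
\[
 \Lambda=\max\|R'\|>1,\qquad \rho=\frac{\log d}{\log D}<1.
\]
In the situation of Theorem~\ref{theo:main} let $\delta=2$. In that of Theorem~\ref{theo:hyp} let $\delta\le2$ be slightly larger than $\dim_HJ$. In both cases
\begin{equation}\label{eq:delta}
 \rho\delta<1.
\end{equation}
For hyperbolic $R$ we use the standard facts that $\dim_HJ$ is less than two, equals the box dimension, and depends continuously on $R$ \cite{PU,Ru82}. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on $R$ and on parameters that have been fixed.

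The measure of maximal entropy $\nu$ of $R$ is a probability measure without atoms satisfying
\begin{equation}\label{eq:balanced}
 \int\ph\,d\nu=D^{-k}\int\sum_{R^ky=z}\ph(y)\,d\nu(z).
\end{equation}
In particular $\nu(B)\le D^{-k}$ if $R^k$ is injective on $B$.

Suppose that $R$ is defined over a number field $K\subset\C$, and let $\Gamma=\operatorname{Gal}(\overline\Q/K)$. By a {\em Galois set} we mean a finite $\Gamma$-invariant set $F$ of periodic points. Its cardinality is always denoted by $N$, and we assume $N\ge2$. The Arakelov-Green function of $R$ has the form $G(x,y)=-\log[x,y]+p(x)+p(y)$, where $p$ is H\"older continuous with some exponent $\alpha\in(0,1]$. It satisfies
\[
 -\Delta_xG(x,y)=2\pi(\delta_y-\nu),\qquad \int G(x,y)\,d\nu(y)=0,
\]
see \cite{BR,FRL}.

\begin{lemma}[\cite{Ba,BR}]\label{lemma:baker}
Every Galois set satisfies $\sum_{x\ne y\in F}G(x,y)\le CN\log N$.
\end{lemma}
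\begin{proof}
There is such a function $G_v$ for every place $v$ of $K$, and $G$ belongs to the place given by $K\subset\C$. Put $E_v=\sum_{x\ne y\in F}G_v(x,y)$. Periodic points have canonical height zero, so the product formula gives $\sum_v[K_v:\Q_v]E_v=0$. By \cite[Theorem 1.1]{Ba} we have $E_v\ge-C_vN\log N$. At the places of good reduction, which are all but finitely many, $G_v\ge0$.
\end{proof}

Part a) of the next lemma is the quantitative equidistribution theorem of Favre and Rivera-Letelier \cite{FRL}. We repeat their smoothing argument because it also yields part b).

\begin{lemma}\label{lemma:energy}
Let $F$ be a Galois set.
\begin{itemize}
\item[a)] Fix $\kappa>0$. If $\ph$ has Lipschitz constant at most $N^\kappa$, then
\[
 \sum_{x\in F}\ph(x)\le N\int\ph\,d\nu+C\sqrt{N\log N}\,\|\nabla\ph\|_2+C.
\]
\item[b)] If $E$ is a finite set and $\ell\ge\frac2\alpha\log N$, then the number $Z$ of points of $F$ within distance $e^{-\ell}$ of $E$ satisfies
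$Z\lesssim\#E+\sqrt{\#E\cdot N\log N/\ell}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r=N^{-\kappa'}$ with $\kappa'\ge1/\alpha$. Let $m_x$ be normalized arc length on $\{z:[z,x]=r\}$, and put $m=\sum_{x\in F}m_x$. We have $\int\log[z,w]\,dm_y(w)=\log\max([z,y],r)+O(r^2)$. Hence
\[
 \iint G\,dm_x\,dm_y\le G(x,y)-\log^+\frac r{[x,y]}+Cr^\alpha\qquad(x\ne y),
\]
while for $x=y$ the integral is at most $\log(1/r)+C$. The potential $U=\int G(\cdot,y)\,dm(y)$ satisfies $-\Delta U=2\pi(m-N\nu)$ and $\|\nabla U\|_2^2=2\pi\iint G\,dm\,dm$. So Lemma~\ref{lemma:baker} gives
\begin{equation}\label{eq:energy}
 \frac1{2\pi}\|\nabla U\|_2^2+\sum_{x\ne y\in F}\log^+\frac r{[x,y]}\lesssim N\log N.
\end{equation}
For a) take $\kappa'\ge\kappa+1$. Then $\sum_F\ph=\int\ph\,dm+O(1)$, and $\int\ph\,d(m-N\nu)=\frac1{2\pi}\int\nabla\ph\cdot\nabla U$ is estimated by Cauchy-Schwarz. For b) take $\kappa'=1/\alpha$. At least $Z^2/\#E-Z$ ordered pairs $x\ne y$ lie within $e^{-\ell}$ of a common point of $E$, and each contributes at least $\ell/2$ to (\ref{eq:energy}).
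\end{proof}

\begin{koro}\label{koro:circle}
Every Galois set satisfies $\#(F\cap S^1)\lesssim N^{1/(2-\rho)}\sqrt{\log N}$.
\end{koro}
\begin{proof}
As $|T'|>1$, there are open annuli $U_0\supset U_1\supset S^1$ such that $R:U_1\to U_0$ is a $d$-fold covering. Let $U_{k+1}=(R|_{U_1})^{-1}U_k$. Fix a smooth $\ph_0\ge0$ with compact support in $U_0$ which equals $1$ on $S^1$. Put $\ph=\ph_0\circ R^k$ on $U_k$ and $\ph=0$ elsewhere. Then $\int\ph\,d\nu\lesssim(d/D)^k$ by (\ref{eq:balanced}), and $\|\nabla\ph\|_2^2\lesssim d^k$ by conformal invariance. The Lipschitz constant is $O(\Lambda^k)$. Choose $k$ with $D^k\asymp N^{1/(2-\rho)}$. Both $N(d/D)^k$ and $\sqrt{Nd^k}$ are then of order $N^{1/(2-\rho)}$, and Lemma~\ref{lemma:energy}a) applies.
\end{proof}

\section{Counting periodic points}\label{sec:count}

This section uses no arithmetic. Theorem~\ref{theo:main} assumes nothing about $R$ away from the circle, so periodic points may be weakly repelling and may occur in tight bunches (see \cite{Pr} for this difficulty). We need bounds which lose only a fixed power of the period. Let $V_m$ be the set of critical values of $R^m$. These sets increase with $m$, and $\#V_m\le(2D-2)m$. We begin with a standard form of Koebe's theorem.

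\begin{lemma}\label{lemma:koebe}
There are $r_*,\theta\in(0,1)$ with the following property. Let $g$ be an inverse branch of an iterate of $R$ on $B(x,r)$, where $r\le r_*$, and put $b=\|g'(x)\|$. Then $b/2\le\|g'\|\le2b$ on $B(x,\theta r)$. Moreover $g(B(x,s))\supset B(g(x),bs/2)$ for $s\le\theta r$, and $b\theta r/2\le r_*$.
\end{lemma}
\begin{proof}
Take two distinct cycles of length at least three, and let $r_*$ be less than half their distance. The disc misses one of them, hence so does its image. By Montel's theorem $g(B(x,\theta'r))\subset B(g(x),r_*)$ for a uniform $\theta'$. Now apply Koebe's distortion theorem.
\end{proof}

If $R$ is hyperbolic we also require $r_*\le\dist(J,\bigcup_mV_m)$.

For the rest of this section let $n\ge2$, $f=R^n$ and $V=V_n$. We write $\mu(x)$ for the multiplier of a fixed point $x$ of $f$. Put $\tau=c\Lambda^{-2n}$ with a small constant $c$. Since $f$ is $\Lambda^n$-Lipschitz, Cauchy's estimate gives $f''=O(\Lambda^{2n})$ on $B(y,2\tau)$, in stereographic charts centered at $y$ and $f(y)$. So $f'$ varies by at most one on this disc.

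\begin{lemma}\label{lemma:strong}
The sum of $|\mu(x)|^{-2}$ over the fixed points of $f$ with $|\mu(x)|>4$ is $O(n\log n)$.
\end{lemma}
\begin{proof}
All sums below are over fixed points with $|\mu|>4$. We bound the contribution of discs and of annuli, and then make a thick-thin decomposition of the complement of $V$.

{\em Discs.} Suppose that $\dist(x,V)\ge t$, where $t\le r_*$. The inverse branch of $f$ fixing $x$ is a contraction on $B(x,\theta t)$, and its image contains $B(x,\theta t/(2|\mu(x)|))$. Therefore
\begin{equation}\label{eq:isolated}
 x\text{ is the only fixed point of $f$ in }B\Big(x,\frac{\theta t}{2|\mu(x)|}\Big).
\end{equation}
The discs of half these radii are disjoint. Comparing areas, the points with $\dist(x,V)\ge t$ in a disc of radius $O(t)$ contribute $O(1)$.

{\em Annuli.} Let $Q\ge1$. Suppose that in some M\"obius coordinate the annulus $\mathcal A=\{e^{-3Q}<|z|<e^{3Q}\}$ is disjoint from $V\cup\{f(0),f(\infty)\}$. We claim that the points $x=e^\xi$ with $|{\rm Re}\,\xi|<Q$ contribute $O(1)$. Choose one logarithm $\xi=\xi_x$ for each of them. On the strip $|{\rm Re}\,\zeta|<3Q$ there is a holomorphic function $H=H_x$ with
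\[
 f(e^{H(\zeta)})=e^\zeta,\qquad H(\xi)=\xi,\qquad H'(\xi)=1/\mu(x).
\]
There is $w$ with $|w-\xi|<2Q$ and $f(e^w)\notin\mathcal A$. Otherwise $\log|f(e^\zeta)|$ would be harmonic and bounded by $3Q$ on this disc, which would give $|\mu(x)|\le3$. So $H$ omits $w$ and $w+2\pi i\lceil Q\rceil$. Schottky's theorem gives $|H-\xi|\lesssim Q$ for $|\zeta-\xi|<Q$, hence $|H''|\lesssim1/Q$ for $|\zeta-\xi|<Q/2$. Thus there is an absolute constant $c_1\in(0,\frac14)$ such that
\[
 |H'|\le\tfrac12\quad\text{for }|\zeta-\xi|<2c_1Q.
\]

Fix $z\in\C\setminus\{0\}$ and consider the pairs $(x,\zeta)$ with $|\zeta-\xi_x|<c_1Q$ and $e^{H_x(\zeta)}=z$. There are $O(Q)$ of them. To see this, fix one pair $(x,\zeta)$ and let $(x',\zeta')$ be any other. Then $\omega=\zeta'-\zeta\in2\pi i\Z$, and $e^{H_{x'}(\cdot+\omega)}=e^{H_x}$ by uniqueness of lifts. The point $\xi''=\xi_{x'}-\omega$ determines $(x',\zeta')$. It satisfies $|\xi''-\xi_x|<2c_1Q$ and $H_x(\xi'')-\xi''\in2\pi i\Z$. But on this disc $H_x-{\rm id}$ is injective, with an image of diameter $O(Q)$.

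The images of the discs $|\zeta-\xi_x|<c_1Q$ lie in the cylinder $\{|{\rm Re}\,\zeta|<2Q\}/2\pi i\Z$, whose area is $8\pi Q$. The claim follows from
\[
 \sum_x\frac{\pi c_1^2Q^2}{|\mu(x)|^2}\le\sum_x\int_{|\zeta-\xi_x|<c_1Q}|H_x'|^2\lesssim Q^2 .
\]

{\em Decomposition.} Each disc $B(v,\tau)$, $v\in V$, contains at most one of our points, since $f-{\rm id}$ is injective on it if it contains one. The points with $\dist(x,V)\ge r_*$ contribute $O(1)$. For $t=2^jr_*$, $j\in\Z$, choose maximal $t$-separated sets $S_t\subset V$ with $S_{2t}\subset S_t$. Every remaining point satisfies
\[
 t\le\dist(x,V)\le\dist(x,v)<3t
\]
for some pair $(v,t)$ with $v\in S_t$ and $\tau/2\le t<r_*$. For fixed $v$ these $t$ form a run of $O(n)$ consecutive scales. Mark the pair $(v,t)$ if $t$ is an end of this run, or if the ring $t\le\dist(\cdot,v)<2t$ meets $V\cup\{f(v),f(v^*)\}$. Here $v^*$ is the antipode of $v$.

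There are $O(\#V)=O(n)$ marks. Indeed, if the ring meets $V$, then $S_{t/2}$ has a second point within $3t$ of $v$. This point or $v$ lies in $S_{t/2}\setminus S_{4t}$. A given point of $V$ lies in that difference for at most three $t$, and it is then within $3t$ of only $O(1)$ points of $S_t$.

Cut each stretch between successive marks into $O(\log n)$ blocks of scales, so that each block is a single scale or is at least ten times as far from the marks as it is long. Marked scales form blocks of their own. A block of bounded length contributes $O(1)$ by the estimate for discs. A longer block contributes $O(1)$ by the estimate for annuli, with $v$ and $v^*$ placed at $0$ and $\infty$. There are $O(n\log n)$ blocks.
\end{proof}

\begin{lemma}\label{lemma:weak}
The number of fixed points of $f$ with $1\le|\mu(x)|\le4$ is $O(n^3)$.
\end{lemma}
\begin{proof}
Put $t(z)=\max\{\tau,\min\{r_*,\dist(z,V)\}\}$. This function is $1$-Lipschitz. Call a point $y$ {\em slow} if $\dist(f(y),y)\le t(y)/4$ and $\frac14\le\|f'(y)\|\le4$. For slow $y$ we have
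\begin{equation}\label{eq:slow}
 \|f'\|\le8\quad\text{on }B(y,\theta t(y)/16).
\end{equation}
If $t(y)=\tau$ this follows from the choice of $\tau$. Otherwise apply Lemma~\ref{lemma:koebe} on $B(f(y),t(y)/2)$.

Fix a small $\gamma>0$ and take a Whitney covering of the sphere by discs $B_i=B(z_i,\gamma t_i)$, $t_i=t(z_i)$, whose doubles have bounded overlap. Their number is $\lesssim\int t^{-2}\lesssim n^2$. Let $(\psi_i)$ be a smooth partition of unity with $\psi_i$ supported in $2B_i$ and $|\Delta\psi_i|\lesssim t_i^{-2}$.

Call $B_i$ {\em flat} if $\dist(f(z),z)\le\gamma^2t_i$ on $B_i$. Then $z_i$ is slow, by Cauchy's estimate. Call $B_j$ {\em tame} if it is not flat and $10B_j$ contains a slow point. For small $\gamma$, (\ref{eq:slow}) gives $\|f'\|\le8$ on $20B_j$ whenever $B_j$ is flat or tame.

The function $h(z)=\log[f(z),z]$ satisfies
\begin{equation}\label{eq:lelong}
 \Delta h=2\pi\sum_{f(x)=x}\delta_x-\tfrac12\big(1+\|f'\|^2\big),
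\end{equation}
where fixed points are counted with multiplicity. Let $B_j$ be tame. Then $h-\log t_j$ is at most $C$ on $20B_j$ and at least $-C$ at some point of $B_j$. It becomes subharmonic on $20B_j$ when a bounded smooth function is added. By the Poisson-Jensen formula, $2B_j$ contains $O(1)$ fixed points, and $|h-\log t_j|$ has bounded mean on $2B_j$. In particular $\int_{2B_j}|h|\lesssim nt_j^2$.

Let $\psi$ be the sum of the $\psi_i$ over the flat discs. Then $\Delta\psi$ is minus the sum of $\Delta\psi_j$ over the other discs. A non-flat disc whose double meets the support of $\psi$ is tame. Hence $\int|h\,\Delta\psi|\lesssim n^3$, and (\ref{eq:lelong}) gives $\sum_{f(x)=x}\psi(x)\lesssim n^3$. Finally, a fixed point with $1\le|\mu|\le4$ is slow. So either $\psi(x)=1$, or $x$ lies in the double of a tame disc. There are $O(n^2)$ points of the second kind.
\end{proof}

\begin{koro}\label{koro:count}
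For large $n$, the number of fixed points of $R^n$ with $1<|\mu|\le M$ is $O(n^3+M^\delta n\log n)$.
\end{koro}
\begin{proof}
For $\delta=2$ combine the two lemmas. If $R$ is hyperbolic and $n$ is large, these points have $|\mu|>4$. By (\ref{eq:isolated}) they form a $\theta r_*/(2M)$-separated subset of $J$, so there are $O(M^\delta)$ of them.
\end{proof}

\section{Small multipliers in Galois sets}\label{sec:small}

A rational map has only finitely many non-repelling cycles. From now on $n$ is so large that all cycles of exact period $n$ are repelling. The following estimate is the counterpart of Corollary~\ref{koro:circle} for the set of points of small multiplier.

\begin{prop}\label{prop:small}
Fix $\eps\in(0,1)$. Let $1\le M\le\Lambda^n$ and put
\[
 \chi=\frac{\log M}n,\qquad\beta=\min\Big\{1,\ \frac{\delta(\chi+2\eps)}{\log D}\Big\}.
\]
If the Galois set $F$ is a union of cycles of exact period $n$, then
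\[
 \#\{x\in F:|\mu(x)|\le M\}\lesssim(\log N)^2\big(n+N^{1/(2-\beta)}\big).
\]
\end{prop}

For the proof we attach a radius to each point $x$ of exact period $n$. Let $x_{-m}$ be the $m$-th preimage of $x$ in its cycle. Let $r_m(x)$ be the largest $r\le r_*$ such that the branch of $R^{-m}$ taking $x$ to $x_{-m}$ is defined on $B(x,r)$. Thus $r_0(x)=r_*$. Put
\[
 r(x)=\inf_{m\ge0}e^{\eps m}r_m(x).
\]

\begin{lemma}\label{lemma:radius}
\begin{itemize}
\item[a)] The infimum is attained at some $m=m(x)$, and $\ell(x)=\log(1/r_m(x))$ satisfies $\eps m\le\ell(x)\lesssim n$. If $m\ge1$, then $\dist(x,V_m)\le e^{-\ell(x)}\le r(x)$.
\item[b)] Let $k\ge1$ and $L=\frac2\theta e^{(\chi+2\eps)k}$. On each cycle of exact period $n$ with $|\mu|\le M$, a proportion at least $c(\eps)>0$ of the points $x$ are such that $R^k$ is injective on $B(x,r(x)/L)$.
\end{itemize}
\end{lemma}
\begin{proof}
a) As the cycle is repelling, every iterate of $R$ has derivative of norm at least $\Lambda^{-n}$ at each of its points. Let $m\ge1$ and $b=\|R'(y)\|>0$. By the inverse function theorem, the local inverse of $R$ at $y$ is defined on $B(Ry,cb^2/m)$ and has derivative at most $e^{1/m}/b$ there. Here $c$ depends only on $R$. By induction on $j\le m$, the branch of $R^{-j}$ along the cycle is defined on $B(x,c\Lambda^{-3n}/(em))$, with derivative at most $e^{j/m}/\|(R^j)'(x_{-j})\|\le e\Lambda^n$. Hence $r_m(x)\gtrsim\Lambda^{-3n}/m$, and the infimum is attained.

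At a minimizer we have $e^{\eps m}r_m(x)\le r_*<1$, so $\eps m\le\ell(x)$. If $m\ge1$, the lower bound gives $\ell(x)\le3n\log\Lambda+\log(\ell(x)/\eps)+C$, so $\ell(x)\lesssim n$. In that case also $r_m(x)<r_*$, which forces $\dist(x,V_m)\le r_m(x)$.

b) Put $y=R^kx$ and let $m\ge0$. By Lemma~\ref{lemma:koebe}, the branch of $R^{-k}$ from $y$ to $x$ maps $B(y,r_{m+k}(y))$ over the disc about $x$ of radius
\[
 \frac{\theta\,r_{m+k}(y)}{2\|(R^k)'(x)\|}\le r_*.
\]
On this disc $R^k$ is injective, and $R^{-(m+k)}\circ R^k$ is the branch of $R^{-m}$ along the cycle. So the radius is at most $r_m(x)$. Now $r(y)\le e^{\eps(m+k)}r_{m+k}(y)$ for every $m$. It follows that
\[
 s(x):=\frac{\theta\,e^{-\eps k}\,r(R^kx)}{2\|(R^k)'(x)\|}\le r(x),
\]
and, from the case $m=0$, that $R^k$ is injective on $B(x,s(x))$. The function $\log(r/s)$ is non-negative. In its mean over the cycle the terms $\log r$ cancel, leaving
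\[
 \frac kn\log|\mu|+\eps k+\log\frac2\theta\le\log L-\eps k.
\]
By Markov's inequality, $r/s\le L$ at a proportion at least $\eps k/\log L$ of the points. This is bounded below because $\chi\le\log\Lambda$.
\end{proof}

\noindent{\em Proof of Proposition~\ref{prop:small}:}
We may assume $\beta<1$. Choose $k\ge1$ with $D^k\asymp N^{1/(2-\beta)}$, and take $L$ from the lemma, so that $L^\delta\asymp D^{\beta k}$. By part b) it suffices to count those $x\in F$ for which $R^k$ is injective on $B(x,r(x)/L)$. Put $\ell_0=\frac2\alpha\log N$. Since $N\ge n$ is large, $\ell_0>\log(1/r_*)$.

First consider the points with $\ell\le\ell(x)<2\ell$, where $\ell=2^j\ell_0$ and $j\ge0$. By part a) they lie within $e^{-\ell}$ of the set $V_{\lceil2\ell/\eps\rceil}$, which has $O(\ell)$ elements. By Lemma~\ref{lemma:energy}b) there are $O(\ell+\sqrt{N\log N})$ of them. Only $O(\log n)$ values $\ell\lesssim n$ occur, so the total is within the asserted bound.

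Now consider the points with $\ell(x)<\ell_0$. They have $r(x)\ge e^{-\ell_0}$, so they fall into $O(\log N)$ classes $t\le r(x)<2t$. In each class choose a maximal $t/(2L)$-separated subset. A point of the class either has $r(x)=r_*$ or lies within $2t$ of $V_{\lceil\ell_0/\eps\rceil}$. So the subset has $O(L^2\log N)$ elements. If $R$ is hyperbolic, then $r(x)=r_*$ always, and the subset, which lies in $J$, has $O(L^\delta)$ elements. Altogether we have chosen $O(D^{\beta k}\log^2N)$ points.

For each chosen $x$ take a radial cut-off function which equals $1$ on $B(x,t/(2L))$ and decreases linearly to $0$ at distance $t/L$. Its Dirichlet energy is $O(1)$. Its $\nu$-integral is at most $D^{-k}$, because $R^k$ is injective on $B(x,t/L)$. The maximum $\ph$ of these functions equals $1$ at all points under consideration and has Lipschitz constant $N^{O(1)}$. By Lemma~\ref{lemma:energy}a) the number of these points is
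\[
 \lesssim\big(ND^{(\beta-1)k}+\sqrt{ND^{\beta k}}\,\big)\log^2N\asymp N^{1/(2-\beta)}\log^2N .
\]
\hfill q.e.d.

\section{A Latt\`es example}\label{sec:lattes}

Let $\wp$ be the Weierstrass function of the lattice $\Z+i\Z$, and define $R$ by $R(\wp(u))=\wp(-3u)$. Then $D=9$. The number $e_3=\wp(i/2)$ is real, and
\[
 (\wp(u)-e_3)(\wp(u-i/2)-e_3)=c
\]
for a constant $c>0$. On the line ${\rm Im}\,u=\frac14$ we have $\bar u=u-i/2$, so $|\wp(u)-e_3|^2=c$. Taken modulo the lattice, this line is disjoint from its negative. Hence $\wp$ maps it diffeomorphically onto a round circle, which an affine conjugacy turns into $S^1$.

The line is invariant under $u\mapsto-3u$ modulo the lattice. So $T$ is analytically conjugate to $x\mapsto-3x$ on $\R/\Z$, and $d=3$. By (\ref{eq:trace}) all traces equal $1$. Thus $D=d^2$, and $1$ is the only resonance.

\section{Proof of Theorems~\ref{theo:main} and \ref{theo:hyp}}\label{sec:proof}

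We keep the assumption that $R$ is defined over $K$ until the last step. Let $A_n$ be the set of points of exact period $n$ on $S^1$, so that $\#A_n\le d^n+1$. For any point $x$ of exact period $n$ put
\[
 w(x)=\frac{\#(\Gamma x\cap A_n)}{\#\Gamma x}.
\]
This is the probability that $x\in\sigma A_n$, when $\sigma\in\Gamma$ is chosen according to Haar measure. The function $w$ is invariant under $\Gamma$ and under $R$. Let $W_n(M)$ be the sum of $w(x)$ over the points of exact period $n$ with $|\mu(x)|\le M$.

\begin{prop}\label{prop:weight}
There is $\eta>0$ such that $W_n(M)\lesssim M^{1-\eta}$ for all large $n$ and all $M\ge n$.
\end{prop}
\begin{proof}
We may assume $M\le\Lambda^n$. In this proof $\preceq$ denotes an inequality up to a factor $C(\log M)^C$. By Corollary~\ref{koro:count} the sum has $\preceq M^3$ terms, so those with $w\le M^{-4}$ contribute $O(1)$. The others lie in $O(\log M)$ Galois sets
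\[
 F=\{x:2^{-j-1}<w(x)\le2^{-j}\},\qquad 2^j<M^4,
\]
each of which is a union of cycles. Fix one of them and put
\[
 X=\#(F\cap A_n)=\sum_{x\in F}w(x),\qquad Y=\#\{x\in F:|\mu(x)|\le M\}.
\]
We may assume $Y\ge1$. The contribution of $F$ is at most $2XY/N$. Put $a=(1-\rho)/(2-\rho)$, so that $0<a<\frac12$. Corollary~\ref{koro:circle} gives $M^{-4}\lesssim X/N\lesssim N^{-a}\sqrt{\log N}$, and hence $\log N\lesssim\log M$. Therefore Corollary~\ref{koro:circle} and Proposition~\ref{prop:small} read
\begin{equation}\label{eq:XY}
 X\preceq N^{1/(2-\rho)},\qquad Y\preceq n+N^{1/(2-\beta)}.
\end{equation}
We distinguish two ranges of $M$, using small constants $\eps\le c$. We choose $c$ first.

{\em The range $M\le e^{cn}$.} If $R$ is hyperbolic, no cycle of large period has $|\mu|\le e^{cn}$ when $c$ is small. Otherwise we are in the situation of Theorem~\ref{theo:main}, where $\rho<\frac12$ and so $a>\frac13$. We have $XY/N\preceq YN^{-a}$. If $n\ge N^{1/(2-\beta)}$, this is $\preceq n^{1-a}\le M^{1-a}$, because $N\ge n$. If not, then $Y^{2-\beta}\preceq N$, and
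\[
 YN^{-a}\preceq Y^{1-2a+a\beta}\preceq M^{3(1-2a+a\beta)}.
\]
Here $3(1-2a)<1$ and $\beta\le6c/\log D$. So for small $c$ the exponent is bounded by a constant less than one.

{\em The range $M>e^{cn}$.} Now $n\preceq1$. So (\ref{eq:XY}) and Corollary~\ref{koro:count} give
\[
 X^{2-\rho}\preceq N,\qquad Y^{2-\beta}\preceq N,\qquad X\lesssim d^n,\qquad Y\preceq M^\delta.
\]
If $X\ge Y$, then
\[
 XY/N\preceq X^{\rho-1}Y\le Y^\rho\preceq M^{\rho\delta}.
\]
If $Y\ge X$, then
\[
 XY/N\preceq XY^{\beta-1}\le X^\beta\lesssim d^{\beta n}\le M^{\rho\delta(1+2\eps/c)}.
\]
By (\ref{eq:delta}) both exponents are less than one when $\eps$ is small.
\end{proof}

\begin{prop}\label{prop:field}
If $R$ has algebraic coefficients and satisfies the hypothesis of Theorem~\ref{theo:main} or \ref{theo:hyp}, then no number field contains all the traces $\tr P^n$.
\end{prop}
\begin{proof}
Suppose that $K$ contains them all. Enlarge $K$ so that $R$ and its fixed points are defined over $K$. Let $n$ be a large prime. The sum (\ref{eq:trace}) runs over $A_n$ and the fixed points of $T$. The contribution of the latter lies in $K$ and tends to zero. Apply $\sigma\in\Gamma$ to (\ref{eq:trace}), and use $\sigma\mu(x)=\mu(\sigma x)$ and $\tr P^n\to1$. We obtain
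\begin{equation}\label{eq:one}
 \Big|\sum_{x\in\sigma A_n}\frac1{\mu(x)-1}\Big|\ge\frac12\qquad\text{for every }\sigma\in\Gamma.
\end{equation}

Now choose $\sigma$ at random. The set $\sigma A_n$ is a union of cycles of length $n$. So the probability that it contains a point with $|\mu|\le n$ is at most $W_n(n)/n\lesssim n^{-\eta}$. The sum of $|\mu-1|^{-1}$ over its points with $|\mu|>n$ has expectation at most
\[
 \sum_{j\ge0}\frac{2\,W_n(2^{j+1}n)}{2^jn}\lesssim n^{-\eta}.
\]
Hence (\ref{eq:one}) fails with probability $1-O(n^{-\eta})$, which is a contradiction.
\end{proof}

Finally, let $R$ have arbitrary coefficients and satisfy the hypothesis of one of the theorems. Suppose that $T$ has only $m$ resonances, counted with multiplicity. Write
\[
 \det(1-zP)=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\tr P^n\Big)=\sum_{j\ge0}c_jz^j ,
\]
so that $c_j=0$ for $j>m$. A Cayley transform takes $S^1$ to $\R\cup\{\infty\}$ and $R$ to a map with real coefficients. Normalize one coefficient to be $1$, and let the others vary in a small open box $\Omega$ with rational corners. The maps in $\Omega$ are expanding on the circle, have the same $D$ and $d$, and satisfy the same hypothesis as $R$.

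By (\ref{eq:trace}) and the implicit function theorem, each trace is a real-analytic function on $\Omega$ whose graph is semialgebraic over $\Q$. The same is then true of each $c_j$. The ring of real-analytic semialgebraic functions on $\Omega$ is Noetherian \cite[\S8.7]{BCR}. So the common zero set of the $c_j$, $j>m$, is cut out by finitely many of them. It is therefore a non-empty semialgebraic set defined over $\Q$, and by the Tarski-Seidenberg theorem it contains a point with algebraic coordinates.

The corresponding map has at most $m$ resonances, and its traces are algebraic by (\ref{eq:trace}). By Newton's identities they all lie in the number field generated by the first $m$ of them. This contradicts Proposition~\ref{prop:field} and proves Theorems~\ref{theo:main} and \ref{theo:hyp}.

\end{document}
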